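\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\oh}{\widehat{\mathcal{O}}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}

\title[Smooth surfaces and branched coverings of $\PP^4$]{Inverse Images of Smooth Surfaces in Branched Coverings of $\PP^4$}
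\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Bertini theorem which holds for every smooth surface $S\subset\PP^4$, with no assumption of general position. If $s$ is the least degree of a hypersurface containing $S$, then $S$ has irreducible inverse image in every finite covering of $\PP^4$ whose branch locus has degree at most $cs$. Here $c>0$ is an absolute constant, and the bound is optimal up to the value of $c$.

We also show that every section of $\hol_S(k)$ satisfies a relation $Q\varphi=P$, where $P$ and $Q\neq0$ are forms of degree at most a constant multiple of $k$.

This reduces the question of $k$-normality, for $k$ small compared with $s$, to a question on special hypersurface sections, which we leave open.
\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\PP^4$ be a smooth irreducible complex surface of degree $d$, and let $s$ be the least degree of a hypersurface containing it. Let $\pi:V\ra\PP^4$ be a \emph{covering}, that is, a finite surjective morphism from a normal irreducible variety. As in \cite{shirane}, we say that $S$ \emph{splits} in $V$ if $\pi^{-1}(S)$ is reducible.

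By the theorem of Fulton and Hansen \cite{fh}, $\pi^{-1}(S)$ is always connected, and it becomes irreducible if $S$ is replaced by a general projective translate. We refer to \cite{fl} for this circle of ideas, which goes back to Bertini and Zariski. There are versions without general position, due to Hironaka and Matsumura \cite{hm} and to Nori \cite{nori}, but in them $S$ is replaced by a formal or a tubular neighbourhood. They do not prevent $S$ itself from splitting when it is tangent to the branch locus.

The problem is thus to decide when a smooth surface can split. For a double covering branched on a quadric the answer follows from Severi's theorem \cite{severi} that $S$ is linearly normal unless it is a Veronese surface. For other coverings one needs information on the sections of $\hol_S(k)$ with $k\geq2$. Severi's theorem has been extended in several directions, see \cite{zak}, \cite{pls}, \cite{ao} and the survey \cite{ellia}, but these results on $k$-normality concern varieties of higher dimension. We have not found in the literature a bound on $s$ for the smooth surfaces which split in an arbitrary given covering.

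We obtain such a bound, and it depends only on the degree of the branch locus.

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. Let $S\subset\PP^4$ be a smooth surface, let $s$ be the least degree of a hypersurface containing $S$, and let $B$ be any hypersurface of degree at most $cs$.

Then $S$ does not split in any covering which is \'etale over $\PP^4\setminus B$. Equivalently, the homomorphism of algebraic fundamental groups
$$\pi_1^{alg}(S\setminus B)\ra\pi_1^{alg}(\PP^4\setminus B)$$
is surjective.
\end{thm}

Two comments are in order. First, the bound has the right order of magnitude for every $S$ with $s\geq2$. Let $f$ be an equation of degree $s$ vanishing on $S$, let $b\in\{s,s+1\}$ be even, and let $G\neq0$ be a form of degree $b/2$. Since $f$ is irreducible, $G^2-fx_0^{b-s}$ is not a square, and $S$ splits in the double covering defined by its square root.

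Second, smoothness and codimension two are both needed. Intersect a smooth quadric $V\subset\PP^5$ with two general hypersurfaces of large degree $n$, and project from a general point. The image is a surface in $\PP^4$ with only finitely many transversal double points. It lies on no hypersurface of degree less than $n$, and it splits in the double covering $V\ra\PP^4$. The same construction gives smooth curves in $\PP^3$, and smooth surfaces in $\PP^5$, for which the statement fails.

What does the method say about the linear systems $|\hol_S(k)|$? It gives the following weak form of Severi's theorem, valid in all degrees.

\begin{thm}\label{sections}
There is an absolute constant $C$ such that, for every smooth surface $S\subset\PP^4$, every $k\geq1$ and every $\varphi\in H^0(S,\hol_S(k))$, there are forms $P$ and $Q\neq0$ with
$$\deg Q\leq Ck,\qquad Q\varphi=P\ \text{ on } S.$$
\end{thm}

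In other words, each element of degree $k$ of the Hartshorne--Rao module of $S$ is killed by a non-zero form of degree at most $Ck$. We are not able to remove the denominator $Q$, and so the following question is not settled here.

\begin{question}\label{question}
Is there $c'>0$ such that every smooth surface in $\PP^4$ is $k$-normal for all $k\leq c's$?
\end{question}

Our proofs use several known ideas. Playing the double point formula against the hypersurface of least degree and the postulation of a plane section is the method of Ellingsrud and Peskine \cite{ep}, to which Sections \ref{numerical} and \ref{unbalanced} are close. Lemma \ref{growth} is a quantitative form of Hartshorne's estimate \cite{h68} for formal functions along a subvariety with ample normal bundle. The heart of the proof says that two sheets over $S$ cannot be almost disjoint. This is in the spirit of Hartshorne's conjecture \cite{h70} that subvarieties with ample normal bundles and complementary dimensions meet. There we use Serre's construction, and the action of differential operators on formal and local cohomology, as in \cite{ogus} and \cite{lyubeznik}.

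The last section explains what is missing for an answer to Question \ref{question}.

\section{Proof of the main theorem \ref{main}}

The proof has six steps.

Step \ref{numerical} draws from the double point formula the estimates we need on the normal bundle.

Step \ref{jets} uses them to bound the number of jets along $S$ which have mild poles.

Step \ref{reduction} reduces the theorem to the case of a covering of bounded degree, given by one equation, which has a section $X$ over $S$.

Step \ref{unbalanced} treats the case where $d$ is much larger than $s^2$.

Step \ref{key} constructs, in the remaining case, an extension which is non-trivial along $X$ and splits to high order along a second sheet over $S$.

Step \ref{end} approximates this splitting by algebraic functions. One of them must have a pole, and its derivatives violate the bound of Step \ref{jets}.

\subsection{Consequences of the double point formula.}\label{numerical}
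We write $\PP:=\PP^4$, and denote by $H$ the hyperplane class, as well as its pull-backs. We fix a hypersurface $W=\{f=0\}$ of degree $s$ containing $S$. By minimality of $s$, it is reduced, irreducible, and smooth at the generic point of $S$.

The normal bundle $N$ of $S$ is ample and globally generated. We set $L:=c_1(N)=K_S+5H$. The double point formula reads $c_2(N)=d^2$.

By the Hodge index theorem, two nef classes $A,A'$ on $S$ satisfy
\begin{equation}\label{hodge}
A\cdot A'\leq 2(A\cdot H)(A'\cdot H)/d.
\end{equation}
If $\nu:Y\ra S$ is finite and surjective, with $Y$ normal and irreducible, restriction to a general hyperplane section gives, for $t\geq0$,
\begin{equation}\label{crude}
h^0(Y,\hol_Y(t))\leq\sum_{i=0}^t(id\deg\nu+1)\leq d\deg\nu\binom{t+2}{2}.
\end{equation}

The differential $df:N\ra\hol_S(s)$ is non-zero. We write its image as $M_0\otimes\sI_{Z_0}$, with $M_0$ a line bundle and $Z_0$ finite.

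\begin{lemma}\label{basic}
\begin{enumerate}
\item $s^2<12d$.
\item If $N\ra M\otimes\sI_Z$ is surjective, with $M$ a line bundle and $Z$ finite, then $M$ is nef and $d^2\leq M\cdot L$. In particular $L\cdot H\geq d^2/s$.
\item $L^2-d^2\geq d^2/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{crude} we have $\binom{s+3}{4}\leq h^0(\hol_S(s-1))\leq d\binom{s+1}{2}$.

(2) The sheaf $M\otimes\sI_Z$ is globally generated, so $M$ is nef and $Z$ has length at most $M^2$. Hence $d^2=c_2(N)\leq(L-M)\cdot M+M^2$. For the last assertion take $M=M_0$, and note that $sH-M_0$ is effective.

(3) We have
$$K_S^2=L^2-10L\cdot H+25d,\qquad c_2(S)=10d-5L\cdot H+L^2-d^2.$$
If $S$ is birationally ruled and is not a plane, then $K_S^2\leq2c_2(S)$. In all other cases $K_S^2\leq3c_2(S)$, by the classification of surfaces and the Bogomolov--Miyaoka--Yau inequality \cite{bhpv}. The first inequality gives $L^2\geq2d^2$. The second gives $2L^2\geq3d^2+5(L\cdot H-d)\geq3d^2$.
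\end{proof}

\begin{lemma}\label{halphen}
Let $\widetilde W\ra W$ be a finite surjective morphism of degree $e$ from an irreducible variety. Assume that it is \'etale at the generic point of a surface $X\subset\widetilde W$ which maps isomorphically to $S$. Let $g$ be the geometric genus of the inverse image in $\widetilde W$ of a general plane, and set $u:=2g-2+3es$.

Then $u\geq0$, and there is a number $x\geq M_0\cdot H$ such that
$$\Delta:=x+\frac{d^2}{es}-L\cdot H\geq0,\qquad x\leq\frac{ud}{es}+u\sqrt{\frac{\Delta}{es}}.$$
In particular $L\cdot H\leq(d+u/2)^2/(es)$.
\end{lemma}
\begin{proof}
Take a general hyperplane, cutting the smooth curve $\Ga$ on $S$. Its inverse image in $\widetilde W$ is an irreducible surface. Let $\Sigma$ be the minimal resolution of the normalization of this surface. The section of $X$ has a strict transform $\Ga'\subset\Sigma$ isomorphic to $\Ga$. On $\Sigma$ we have $H^2=es$ and $H\cdot\Ga'=d$.

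The class $\theta:=K_\Sigma+4H$ is nef. Indeed $K_\Sigma$ is non-negative on the curves contracted by $H$, and by the cone theorem each $K_\Sigma$-negative extremal ray is spanned by a curve on which $K_\Sigma$ has degree at least $-3$. By adjunction $\theta\cdot H=u$.

Put $x:=\theta\cdot\Ga'$. Since $\deg K_\Ga=L\cdot H-4d$, adjunction gives $\Ga'^2=L\cdot H-x$. The normal bundle of $\Ga'$ maps non-trivially to the kernel of $df$ on $N|_\Ga$, which is a line bundle of degree $L\cdot H-M_0\cdot H$. Hence $x\geq M_0\cdot H$.

Now $\Delta=d^2/(es)-\Ga'^2$. The two displayed inequalities follow from the Hodge index theorem, applied to the components of $\Ga'$ and $\theta$ orthogonal to $H$, and from $\theta^2\geq0$. The last assertion follows because $u\sqrt{\Delta/(es)}-\Delta\leq u^2/(4es)$.
\end{proof}

For $\widetilde W=W$ we have $u\leq s^2<12d$. Therefore
\begin{equation}\label{LH}
d^2/s\leq L\cdot H\leq49d^2/s.
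\end{equation}

Let $d\mu_1\geq d\mu_2$ be the Harder--Narasimhan slopes of $N$ with respect to $H$, so that $\mu_1+\mu_2=L\cdot H/d$. We claim that
$$d^2\leq2\mu_2\,L\cdot H.$$
If $N$ is unstable, apply Lemma \ref{basic} (2) and \eqref{hodge} to the destabilizing quotient. If $N$ is semistable, use $d^2\leq L^2\leq(L\cdot H)^2/d$. The claim, \eqref{LH} and the inequality $L\cdot H\leq2\mu_1d$ now give
\begin{equation}\label{slopes}
\mu_2\geq s/98,\qquad\mu_1\leq49d/s,\qquad\mu_1\mu_2\geq d/4.
\end{equation}

\subsection{Counting jets with mild poles.}\label{jets}
We take $\{x_0=0\}$ to be a general hyperplane, and identify sections of $\hol(t)$ with rational functions by setting $x_0=1$. Let $R:=\CC[x_1,\dots,x_4]$, let $R_t$ be the space of polynomials of degree at most $t$, and let $\KK$ be the field of fractions of $R$.

Let $\nu:Y\ra S$ be as in \eqref{crude}. The completed local ring of $\PP$ at the generic point of $S$ has a unique finite \'etale extension $\oh$ with residue field $\CC(Y)$. We denote by $\mm$ its maximal ideal and by $v$ the $\mm$-adic order, which is a discrete valuation. The derivations $\partial_i:=\partial/\partial x_i$ extend to $\oh$.

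Fix a unit $\beta\in\oh$ and an integer $b\geq1$, and put $\vartheta_i:=\beta\partial_i$. We define $\sT(t,n)$ to be the space of the $u\in\oh$ such that, for all $j\leq n$ and all $i_1,\dots,i_j$,
$$(\vartheta_{i_1}\cdots\vartheta_{i_j}u\bmod\mm)\in H^0(Y,\hol_Y(t+jb)).$$
This space contains $\mm^{n+1}$ and increases with $t$. Moreover
$$\sT(t,n)\cdot\sT(t',n)\subset\sT(t+t',n),\qquad\vartheta_i\sT(t,n)\subset\sT(t+b,n-1).$$

\begin{lemma}\label{growth}
Set $C_0:=10^5$.
\begin{enumerate}
\item If $0\neq F\in R_t$, then $v(F)\leq98t/s$.
\item If $a,t$ are integers with $0\leq a\leq s/200$ and $t\geq d/s$, then
$$\sum_{j\geq0}h^0\big(Y,(\Sym^j\nu^*N^\vee)(t+ja)\big)\leq C_0t^4\deg\nu.$$
\item If $b\leq s/600$ and $t\geq d/s$, then for every $n$
$$\dim\sT(t,n)/\mm^{n+1}\leq C_0t^4\deg\nu.$$
\end{enumerate}
\end{lemma}
\begin{proof}
In characteristic zero, slope semistability is preserved by tensor products and by finite pull-backs \cite[Chapter 3]{hl}. So the Harder--Narasimhan slopes of $(\Sym^j\nu^*N^\vee)(t')$, counted with multiplicity, are a fixed positive multiple of the numbers
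$$t'-p\mu_1-q\mu_2,\qquad p,q\geq0,\quad p+q=j.$$
Hence its global sections generate a subsheaf whose rank is at most the number $r$ of those pairs $(p,q)$ for which $p\mu_1+q\mu_2\leq t'$. As $N^\vee$ embeds in $\hol_S^2$, this subsheaf embeds in $\hol_Y(t')^{j+1}$, and then, by projection, in $\hol_Y(t')^r$. Thus
$$h^0\big((\Sym^j\nu^*N^\vee)(t')\big)\leq r\,h^0(\hol_Y(t')).$$

(1) If $j=v(F)$, the leading form of $F$ is a non-zero section of $(\Sym^jN^\vee)(t)$. So $j\mu_2\leq t$, and we apply \eqref{slopes}.

(2) We have $a\leq\mu_2/2$. Hence a pair $(p,q)$ contributes only if $p\mu_1+q\mu_2\leq2t$, and then $t+ja\leq2t$. By \eqref{slopes} we have $\mu_2\leq\mu_1\leq49t$, so the number of such pairs is at most
$$(2t/\mu_1+1)(2t/\mu_2+1)\leq(51t)^2/(\mu_1\mu_2)\leq4\cdot51^2t^2/d.$$
By \eqref{crude} each pair contributes at most $9dt^2\deg\nu$.

(3) Let $u\in\sT(t,n)\cap\mm^j$, with $j\leq n$. Its leading form is a rational section of the subbundle $\Sym^j\nu^*N^\vee$ of $\Sym^j\nu^*\Omega^1_\PP$, namely $\sum_{|\alpha|=j}\partial^\alpha u\,dx^\alpha/\alpha!$. We have $\beta^j\partial^\alpha u\equiv\vartheta^\alpha u$ modulo $\mm$, and $dx_i$ has a double pole at infinity. So $\beta^j$ times the leading form is a global section of $(\Sym^j\nu^*N^\vee)(t+j(b+2))$. We conclude by (2), with $a=b+2$.
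\end{proof}

We shall also need some standard facts on derivations.

\begin{rem}\label{derivations}
Let $\mathbb F$ be a field with a discrete valuation $w$, trivial on $\CC$, and let $w(h)=1$. Let $\sD$ be a $\CC$-derivation preserving the valuation ring. Extend $w$ and $\sD$ to a finite extension $\mathbb E$. After completion, $\mathbb E$ is contained in a field obtained from an unramified extension by adjoining a root of $h$. Differentiating expansions in fractional powers of $h$, we find:
\begin{itemize}
\item[(a)] if $\mathbb E$ is unramified at $w$, then $\sD$ preserves its valuation ring;
\item[(b)] if $w(\sD h)\geq1$, then $w(\sD u)\geq w(u)$ for all $u\in\mathbb E$;
\item[(c)] if $w(\sD h)=0$, then $w(\sD u)=w(u)-1$ for all $u\in\mathbb E$ with $w(u)<0$.
\end{itemize}
Applying (b) to $h\partial_i$, with $h\in\mm\setminus\mm^2$, we get:
\begin{itemize}
\item[(d)] $v(\vartheta_iu)\geq v(u)-1$ in every finite extension of the field of fractions of $\oh$, for every extension of $v$.
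\end{itemize}
For a finite extension $\LL$ of $\KK$, let $\LL_t$ be the space of sections of $\hol(t)$ on the normalization of $\PP$ in $\LL$. These are the elements of $\LL$ which are integral over $R$ and have poles of order at most $t$ at infinity. Checking one divisor at a time by (a) and (b), we get:
\begin{itemize}
\item[(e)] if $0\neq\rho\in R$ and $\LL$ is unramified over $\CC^4\setminus\{\rho=0\}$, then $\rho\,\partial_i\LL_t\subset\LL_{t+\deg\rho}$.
\end{itemize}
\end{rem}

\subsection{Reduction to a covering of bounded degree given by one equation.}\label{reduction}
Both of our theorems will be deduced from the next statement.

\begin{prop}\label{monic}
For each $\de\geq2$ there is $\varepsilon_\de>0$ with the following property. Let $k\geq1$, and let
$$\Phi(y)=y^\de+a_1y^{\de-1}+\dots+a_\de$$
be an irreducible polynomial, where $a_i$ is a form of degree $ik$ in $x_0,\dots,x_4$. If $S\subset\PP^4$ is a smooth surface and $\Phi$ has a root $\varphi\in H^0(S,\hol_S(k))$, then $k>\varepsilon_\de s$.
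\end{prop}

\begin{proof}[Proposition \ref{monic} implies Theorem \ref{main}]
Let $c$ be the minimum of $1/600$ and of the $\varepsilon_\de$ for $2\leq\de\leq24C_0$. Let $B=\{\beta=0\}$ have degree $b\leq cs$. Note that $S\not\subset B$.

Assume that $S$ splits in a covering which is \'etale outside $B$. All components of the inverse image of $S$ dominate $S$, and $S\setminus B$ is smooth. So the covering is disconnected over $S\setminus B$, and the monodromy group over $S\setminus B$ is a proper subgroup of the full monodromy group. Divide the Galois closure by this subgroup. We obtain a covering $\pi:V\ra\PP$ of degree $\de\geq2$, \'etale outside $B$, and a surface $X\subset V$ which maps birationally, hence isomorphically, to $S$.

We first bound $\de$. Take $Y=S$ in Section \ref{jets}, and identify $\oh$ with the completed local ring of $V$ along $X$. By Remark \ref{derivations} (e), we have $H^0(V,\hol_V(t))\subset\sT(t,n)$ for all $n$. For $n\gg0$ this space meets $\mm^{n+1}$ trivially. Lemma \ref{growth} gives $h^0(V,\hol_V(t))\leq C_0t^4$ for large $t$, whence $\de\leq24C_0$.

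Next, let $\pi':V'\ra\PP$ be induced by a resolution of $V$. By the Kawamata--Viehweg theorem \cite{laz} the higher direct images of $\omega_{V'}$ vanish, and $\pi'_*\omega_{V'}(5)$ is $0$-regular. It is therefore globally generated, and its sections separate the points of a general fibre. On the smooth locus of $V$ the sheaf $\omega_V(5)$ is the sheaf of the ramification divisor, so it is contained in $\hol_V(\pi^*B)=\hol_V(b)$.

As $V$ is normal, some $z\in H^0(V,\hol_V(b))$ thus takes distinct values on a general fibre. Its characteristic polynomial is as in Proposition \ref{monic}, with $k=b$, and has the root $z|_X$. Hence $b>\varepsilon_\de s$, a contradiction.
\end{proof}

We now begin the proof of Proposition \ref{monic}, and change notation accordingly. We fix $\de$, and all constants, including those implied by $O(\cdot)$, depend only on $\de$. We assume that $k/s$ is sufficiently small, and seek a contradiction.

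Let $V$ be the hypersurface $\{\Phi=0\}$ in the total space of $\hol_\PP(k)$, and let $\pi:V\ra\PP$ be the projection. The variety $V$ is projective, irreducible and Gorenstein, though possibly not normal, and
$$\pi_*\hol_V=\bigoplus_{i=0}^{\de-1}\hol_\PP(-ik),\qquad\omega_V=\hol_V((\de-1)k-5).$$
In particular $H^1(V,\hol_V(t))=H^2(V,\hol_V(t))=0$ for all $t$.

Let $\beta$ be the discriminant of $\Phi$, a form of degree $b:=\de(\de-1)k$, and let $B:=\{\beta=0\}$. We may assume $b\leq s/600$. The map $\pi$ is \'etale outside $B$, and $S\not\subset B$. Finally, $X\subset V$ is the graph of $\varphi$.

\subsection{The case where $d$ is much larger than $s^2$.}\label{unbalanced}
In this case $S$ is close to being a complete intersection, in the following sense.

\begin{lemma}\label{second}
If $d/s^2$ exceeds a suitable absolute constant, then
$$M_0\cdot H\geq\frac{d^2}{s+5d/(4s)}.$$
\end{lemma}
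\begin{proof}
Put $\tau:=d/s\geq s$, and write $a_+:=\max(a,0)$. Let $\Ga$ be a general hyperplane section of $S$, and $\Ga_0$ a general plane section of $\Ga$. The set $\Ga_0$ lies in the smooth locus of an integral plane curve $W_0$ of degree $s$.

The difference $h^1(\hol_\Ga(i-1))-h^1(\hol_\Ga(i))$ is the dimension of the cokernel of $H^0(\hol_\Ga(i))\ra H^0(\hol_{\Ga_0}(i))$. It is therefore at most $h^1(W_0,\hol_{W_0}(i)(-\Ga_0))$. By Riemann--Roch on $W_0$ this number is at most $s(\tau-i)_++s^2/2$, and it vanishes for $i\geq\tau+s$. Summing over $i>j\geq0$, we obtain
$$h^1(\hol_\Ga(j))\leq\tfrac s2(\tau-j)_+^2+s^2\tau.$$
By \eqref{LH} we have $\deg K_\Ga\geq s\tau^2-4s\tau$. Hence
$$h^0(\hol_\Ga(j))\leq\tfrac s2\big(j^2-(j-\tau)_+^2\big)+3s^2\tau.$$
Summing again, up to $t:=\lfloor5\tau/4\rfloor$, we get
$$h^0(\hol_S(t))\leq\tfrac s6\big(t^3-(t-\tau)^3\big)+O(s^2\tau^2).$$
On the other hand $h^0(\hol_W(t))\geq s(t-s)^3/6=st^3/6-O(s^2\tau^2)$. So, if $\tau/s$ is large, there is a form $G$ of degree $t$ which vanishes on $S$ and not on $W$.

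Since $st<2d$, the restriction $G|_W$ vanishes along $S$ to order exactly one. Thus $df\wedge dG$ is a non-zero section of $(\det N^\vee)(s+t)$, and $(s+t)H-L$ is effective. Lemma \ref{basic} gives $d^2\leq M_0\cdot L\leq(s+t)M_0\cdot H$.
\end{proof}

\begin{lemma}\label{balanced}
In the situation of Section \ref{reduction} we have $d=O(s^2)$.
\end{lemma}
\begin{proof}
Assume that $d/s^2$ exceeds $100$, $3\de$, and the constant of Lemma \ref{second}. We apply Lemma \ref{halphen} to the component $\widetilde W$ of $\pi^{-1}(W)$ containing $X$. Its degree over $W$ is $e\leq\de$.

To estimate $u$, let $\Sigma'$ be the minimal resolution of the normalization of the inverse image in $V$ of a general plane. On $\Sigma'$ we have $H^2=\de$. The ramification divisor of the normalization is at most the pull-back of $B$, and the resolution is minimal. Hence $K_{\Sigma'}\equiv(b-3)H-E$, where $E$ is an effective $\mathbb Q$-divisor lying over $B$.

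The threefold $\widetilde W$ determines an irreducible curve $Z\subset\Sigma'$ of geometric genus $g$, not lying over $B$, with $H\cdot Z=es$. By adjunction and the Hodge index theorem,
\begin{equation}\label{u}
u\leq Z^2+K_{\Sigma'}\cdot Z+3es\leq(es)^2/\de+bes.
\end{equation}
In particular $u\leq2\de s^2$. Then \eqref{LH} and Lemma \ref{halphen} give $e\leq(1+\de s^2/d)^2<2$. So $e=1$, and \eqref{u} yields $u\leq\frac35s^2$, because $\de\geq2$.

By \eqref{LH} we now have $\Delta\leq x$. Setting $\lambda:=x/(sd)$, Lemma \ref{halphen} gives
$$\lambda\leq\tfrac35+\tfrac35\sqrt{\lambda s^2/d}\leq\tfrac35+\tfrac3{50}\sqrt\lambda,$$
whence $\lambda<0.7$. But $x\geq M_0\cdot H$, so Lemma \ref{second} gives $\lambda\geq(5/4+s^2/d)^{-1}>0.79$.
\end{proof}

\subsection{The key construction: an extension which is non-trivial along $X$ and splits along another sheet.}\label{key}
From now on $s^2/12<d=O(s^2)$.

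\subsubsection{The second sheet}
On $S$ the polynomial $\Phi$ has distinct roots and is divisible by $y-\varphi$. Choose another monic irreducible factor $\Psi$ over $\CC(S)$. Since $S$ is normal, its coefficients are regular. So $\Psi$ defines an integral surface $Y_0\subset V$, finite and flat over $S$ and different from $X$.

Let $Y$ be the normalization of $Y_0$, and $\nu:Y\ra S$ the projection. Let $\sI$ and $\sJ$ be the ideal sheaves of $X$ and $Y_0$ in $V$, and $\sI_S$ that of $S$ in $\PP$. Then, locally,
\begin{equation}\label{almost}
\beta\in\sI+\sJ,\qquad\beta\,\hol_Y\subset\hol_{Y_0},
\end{equation}
and for all $j\geq0$
\begin{equation}\label{powers}
\beta^j\sJ^j\subset\sI_S^j\hol_V+\sJ^{j+1},\qquad\beta^j\sI^j\subset\sI_S^j\hol_V+\sI^{j+1}.
\end{equation}
To see this, write $\Phi|_S=\Psi\Psi'$. Then $\beta|_S$ is divisible by the discriminant of $\Psi$, which kills $\hol_Y/\hol_{Y_0}$. It is also divisible by the resultant of $\Psi$ and $\Psi'$, which lies in $(\Psi,\Psi')$. As $y-\varphi$ divides $\Psi'$, we get \eqref{almost}. Moreover $\beta\Psi\in(\Psi^2,\Phi|_S)$, which means $\beta\sJ\subset\sI_S\hol_V+\sJ^2$. Taking powers gives the first half of \eqref{powers}. The same argument with $y-\varphi$ in place of $\Psi$ gives the second.

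\subsubsection{Two equations and a vanishing theorem}

\begin{lemma}\label{equations}
There are an integer $t_0$, with $d/s\leq t_0=O(s)$, and forms $F_1,F_2$ of degree $t_0$ which generate $\sI_S$ at the generic point of $S$. In particular $2t_0H-L$ is effective.
\end{lemma}
\begin{proof}
For $t:=\lceil200d/s\rceil>16s$ we have
$$h^0(\hol_W(t))\geq s(t-s)^3/6>4dt^2\geq h^0(\hol_S(t)).$$
So some $G\in R_t$ vanishes on $S$ and not on $W$. The order of $G|_W$ along $S$ is at most $st/d=O(1)$.

The vector fields $(\partial_jf)\partial_i-(\partial_if)\partial_j$ generate the tangent sheaf of $W$ at the generic point of $S$. Hence one of them lowers this order by exactly one, while raising the degree by less than $s$. After $O(1)$ steps we reach a polynomial of order one. This polynomial and $f$, multiplied by powers of $x_0$, are the required forms. Finally $dF_1\wedge dF_2$ is a non-zero section of $(\det N^\vee)(2t_0)$.
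\end{proof}

The next proof combines the argument for Griffiths' vanishing theorem with Ramanujam's use of numerical connectedness \cite{ramanujam}.

\begin{lemma}\label{vanishing}
For $j\geq0$ and $t\geq2t_0$ we have $H^1\big(Y,(\Sym^j\nu^*N^\vee)(-t)\big)=0$.
\end{lemma}
\begin{proof}
By the Leray spectral sequence we may replace $Y$ by a resolution. We omit pull-backs from the notation, and put $\sE:=\Sym^jN$.

The tautological class $\xi$ on the projective bundle $\PP(N)$ over $Y$ is nef and big. By the Kawamata--Viehweg theorem,
$$H^1(Y,\sE(K_Y+L))=H^1(\PP(N),K_{\PP(N)}+(j+2)\xi)=0.$$
By duality $H^1(\sE^\vee(-L))=0$.

Write $tH\sim A+A'$, where $A\in|L|$ and $A'$ is effective. An effective nef and big divisor is numerically connected. So, if $A'\neq0$, some component $Z$ of $A'$ has $A\cdot Z>0$. As $\sE$ is globally generated, $H^0(Z,\sE^\vee(-A))=0$, and therefore $H^1(\sE^\vee(-A-Z))$ injects into $H^1(\sE^\vee(-A))$. We replace $(A,A')$ by $(A+Z,A'-Z)$ and repeat until $A'=0$.
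\end{proof}

\subsubsection{The extension}
Set $D:=2t_0+s$.

\begin{lemma}\label{extension}
There is an integer $m\geq1$, depending only on $\de$, such that, if $(m^2+1)b\leq s$, there is an extension
\begin{equation}\label{serre}
0\ra\hol_V(-D)\ra\sE\ra\sI^m\ra0
\end{equation}
which does not split at the generic point of $X$.
\end{lemma}
\begin{proof}
By \eqref{LH} and the Hodge index theorem, $L\cdot H=O(s^3)$ and $L^2=O(s^4)$. Hence $K_S\cdot H=O(s^3)$, while $K_S\cdot L$ and $\chi(\hol_S)$ are $O(s^4)$. The Riemann--Roch theorem gives
$$\chi\big((\Sym^jN^\vee)(D+s)\big)=\frac{j^3}{6}(L^2-d^2)+O\big((j+1)^2s^4\big).$$
By Lemma \ref{basic} we have $L^2-d^2>s^4/288$. Let $S_m$ be the subscheme defined by $\sI_S^m$. Summing over $j<m$, we find
$$\chi(\hol_{S_m}(D+s))\geq\frac{m^4s^4}{24\cdot288}-O(m^3s^4).$$
By Lemma \ref{growth} (2) we have $h^0(\hol_{S_m}(D+s))=O(s^4)$, uniformly in $m$. We can therefore fix $m$, depending only on $\de$, with
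$$H^2(\hol_{S_m}(D+s))\neq0.$$

The map $\hol_{S_m}\ra\pi_*(\hol_V/\sI^m)$ is generically an isomorphism. It is injective, since $S_m$ has no embedded points. Its cokernel is killed by $\beta^{m^2}$, by \eqref{powers} and the equality $\pi_*\hol_V=\hol_\PP+\pi_*\sI$. So multiplication by $\beta^{m^2}$ and by a power of $x_0$ defines a map
$$\pi_*\big((\hol_V/\sI^m)\otimes\omega_V(D)\big)\ra\hol_{S_m}(D+s).$$
This map is generically an isomorphism, hence it is surjective on $H^2$. By Serre duality on $V$,
$$\Ext^1(\sI^m,\hol_V(-D))=\Ext^2(\hol_V/\sI^m,\hol_V(-D))\neq0.$$

Since $V$ is Cohen--Macaulay and $X$ has codimension two, this group is the space of sections of $\mathcal Ext^2(\hol_V/\sI^m,\hol_V(-D))$. Locally this sheaf embeds in the quotient of $\hol_V$ by a regular sequence of length two, so it has no sections supported in dimension less than two. Hence a non-zero class is non-zero at the generic point of $X$.
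\end{proof}

\begin{lemma}\label{splitting}
Let $n\geq1$, and put $\sA:=\hol_V/\sJ^{n+1}$ and $p:=3(m+n)+(n+1)^2$. If $pb\leq s$, there is a homomorphism
$$\sigma:\sE\ra\sA(-D+pb)$$
whose restriction to $\hol_V(-D)$ is multiplication by $\beta^p$.
\end{lemma}
\begin{proof}
We must show that $\beta^p$ kills the image of the class of \eqref{serre} in $\Ext^1(\sI^m,\sA(-D))$. We use the exact sequences
$$H^1(\sA(t))\ra\Ext^1(\sI^m,\sA(t))\ra\Ext^2(\hol_V/\sI^m,\sA(t)).$$
All twists that occur below satisfy $t\leq-D+pb\leq-2t_0$.

By \eqref{almost}, $\beta^{m+n}$ lies locally in $\sI^m+\sJ^{n+1}$. So it kills all the sheaves $\mathcal Ext^q(\hol_V/\sI^m,\sA)$. By the local-to-global spectral sequence, $\beta^{3(m+n)}$ kills the term on the right.

For the term on the left, consider the natural map
$$\Sym^jN^\vee\otimes\hol_{Y_0}\ra\sJ^j/\sJ^{j+1}.$$
It is generically an isomorphism and its source is torsion free, so it is injective. By \eqref{powers} its cokernel is killed by $\beta^j$. Using also \eqref{almost}, we see that multiplication by $\beta^{j+1}$ on $(\sJ^j/\sJ^{j+1})(t)$ factors through $(\Sym^jN^\vee\otimes\hol_Y)(t+jb)$. By Lemma \ref{vanishing} it induces zero on $H^1$.

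Filtering $\sA$ by the powers of $\sJ$, we conclude that $\beta^{(n+1)^2}$ kills the term on the left.
\end{proof}

We now express these two lemmas in terms of functions. Set $T:=mt_0=O(s)$ and $G_i:=F_i^m$. Since $H^1(\hol_V(T-D))=0$, each $G_i$ lifts to a section $e_i$ of $\sE(T)$. Then $G_1e_2-G_2e_1$ is a section of $\hol_V(2T-D)$, and we put
$$g:=\beta^p(G_1e_2-G_2e_1).$$
Denoting by $\hol_{V,X}$ the local ring at the generic point of $X$, we claim that
\begin{equation}\label{notin}
g\notin(G_1,G_2)\,\hol_{V,X}.
\end{equation}
Indeed, this ring is regular of dimension two, $\beta$ is a unit in it, and $G_1,G_2$ is a system of parameters. If \eqref{notin} failed, we could modify $e_1,e_2$ locally so that $G_1e_2=G_2e_1$, and \eqref{serre} would split over the ideal $(G_1,G_2)$. But $\sI^m/(G_1,G_2)$ has finite length over $\hol_{V,X}$, so its $\Ext^1$ with values in $\hol_{V,X}$ vanishes. Hence \eqref{serre} itself would split at the generic point of $X$, against Lemma \ref{extension}.

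We apply Section \ref{jets} to $Y$, $\beta$ and $b$. The ring $\oh$ is the completed local ring of $V$ along $Y_0$. Choose $u_i\in\oh$ representing $\sigma(e_i)\in H^0(\sA(T-D+pb))$.

The discriminant $\beta$ is divisible by $\partial\Phi/\partial y$ in the coordinate ring of $V$. Therefore $\vartheta_i$ maps $\hol_V(t)$ to $\hol_V(t+b)$, and $\sJ^{j+1}(t)$ to $\sJ^j(t+b)$. It follows that
\begin{equation}\label{in}
u_1,u_2\in\sT(T,n),\qquad g\equiv G_1u_2-G_2u_1\pmod{\mm^{n+1}}.
\end{equation}

\subsection{The splitting is close to an algebraic one, whose poles produce too many jets.}\label{end}
We show that \eqref{notin} and \eqref{in} are incompatible once $n$ exceeds a constant depending only on $\de$. In this section the implied constants do not depend on $n$, nor on the integer $\ell$ introduced below.

\subsubsection{Algebraic approximation}
Put $r:=384C_0\de$. For $A_0,\dots,A_r\in R_{rT}$, the sum $\sum A_iu_1^i$ lies in $\sT(2rT,n)$. Moreover
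$$(r+1)\dim R_{rT}>r(rT)^4/24=C_0\de(2rT)^4.$$
By Lemma \ref{growth} (3) there is a non-zero polynomial $A(y)=\sum A_iy^i$ with $v(A(u_1))>n$.

Its leading coefficient $a$ has $v(a)=O(1)$, by Lemma \ref{growth} (1). So $A$ has positive degree if $n$ is large. Factor $A$ in a finite extension of the field of fractions of $\oh$, and extend $v$ to it. Then some root $w_1$ of $A$ satisfies $v(w_1-u_1)\geq n/r-O(1)$. Define $w_2$ by
\begin{equation}\label{exact}
g=G_1w_2-G_2w_1.
\end{equation}
Since $v(G_1)=v(G_2)=m$, comparison with \eqref{in} gives
\begin{equation}\label{close}
v(w_i-u_i)\geq n/r-O(1),\qquad i=1,2.
\end{equation}

The field $\LL:=\CC(V)(w_1)$ has degree at most $\de r$ over $\KK$. In the notation of Remark \ref{derivations} we have $g\in\LL_{2T}$, and the equation $A(w_1)=0$ shows that $aw_1\in\LL_{rT}$. Put $q:=aG_1$ and $T_1:=(r+1)T$. Then
$$q\in R_{T_1},\qquad qw_1,\ qw_2\in\LL_{T_1+T}.$$
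Let $\rho\in R$ be the product of $q$, of $\beta$, and of the discriminant of the minimal polynomial of $aw_1$ over $\KK$. Then $\deg\rho=O(s)$, and $\LL$ is unramified over $\CC^4\setminus\{\rho=0\}$.

\subsubsection{Existence of a pole}
Suppose that $w_1$ and $w_2$ were both integral over the local ring $\hol_{\PP,S}$. Their traces from $\LL$ to $\CC(V)$ would then lie in the normal ring $\hol_{V,X}$, and the trace of \eqref{exact} would contradict \eqref{notin}.

So one of the two, which we call $w$, is not integral over $\hol_{\PP,S}$. We write $u$ for the corresponding $u_i$. Some coefficient of the minimal polynomial of $w$ over $\KK$ has a pole along an irreducible hypersurface $\{h=0\}$ containing $S$. Hence there is a valuation $v_h$ of $\LL$, extending the order along $\{h=0\}$, with $v_h(w)<0$.

Since $qw$ is integral over $R$, the polynomial $h$ divides $q$. Thus
$$s\leq\deg h\leq T_1.$$
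In particular $h$ does not divide $\beta$, and we can choose $\vartheta=\beta\partial_i$ with $v_h(\vartheta h)=0$. By Remark \ref{derivations} (c),
\begin{equation}\label{poles}
v_h(\vartheta^jw)=v_h(w)-j\qquad\text{for all }j\geq0.
\end{equation}

\subsubsection{The final count}
Let $U\subset R_{2T_1}$ be a complement to the subspace of multiples of $h$. Then
$$\dim U\geq\deg h\cdot(2T_1-\deg h)^3/6\geq sT_1^3/6.$$
Let $1\leq\ell\leq n$. To a non-zero element $(P_0,\dots,P_\ell)$ of $U^{\ell+1}$ we associate
$$\eta:=\sum_{j=0}^\ell P_j\,\vartheta^jw\in\LL,\qquad\eta':=\sum_{j=0}^\ell P_j\,\vartheta^ju\in\oh.$$
By \eqref{poles} the non-zero terms of $\eta$ have distinct valuations, so $\eta\neq0$. Since $\ell b\leq pb\leq s\leq T_1$, we have $\eta'\in\sT(4T_1,n-\ell)$.

We bound $v(\eta)$ by Liouville's argument. The elements $y_j:=\rho^{j+1}\vartheta^jw$ satisfy
$$y_{j+1}=\beta\big(\rho\,\partial_iy_j-(j+1)(\partial_i\rho)\,y_j\big).$$
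By Remark \ref{derivations} (e) and induction, $y_j\in\LL_t$ for some $t=O((j+1)s)$. Hence $\rho^{\ell+1}\eta\in\LL_t$ for some $t=O(\ell s)$, and its norm over $\KK$ is a non-zero polynomial $F$ of degree $O(\ell s)$. The quotient $F/\eta$ is integral over $R$, so $v(F/\eta)\geq0$. By Lemma \ref{growth} (1),
$$v(\eta)\leq v(F)=O(\ell).$$

On the other hand, \eqref{close} and Remark \ref{derivations} (d) give
$$v(\eta-\eta')\geq n/r-\ell-O(1).$$
If $n$ is large in terms of $\ell$ and $\de$, we deduce that $v(\eta')=v(\eta)\leq n-\ell$. Thus $(P_j)\mapsto\eta'$ is an injective linear map
$$U^{\ell+1}\ra\sT(4T_1,n-\ell)/\mm^{n-\ell+1}.$$
By Lemma \ref{growth} (3) we get $(\ell+1)sT_1^3/6\leq C_0\de(4T_1)^4$, that is,
\begin{equation}\label{last}
\ell+1\leq1536\,C_0\de\,T_1/s.
\end{equation}

The right hand side of \eqref{last} is bounded in terms of $\de$ alone. We first choose $\ell$ larger than this bound. We then choose $n$ as large as required above, which fixes $p$. Finally we choose $\varepsilon_\de$ so small that $k\leq\varepsilon_\de s$ implies
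$$\max(600,\ m^2+1,\ p)\cdot b\leq s.$$
These are the only smallness assumptions that we have used. So $k\leq\varepsilon_\de s$ contradicts \eqref{last}. This proves Proposition \ref{monic}, and with it Theorem \ref{main}. \qed

\section{Sections of small degree}

We now prove Theorem \ref{sections}. If $s\leq Ck$ we can take $Q=f$ and $P=0$. We may therefore assume that $s/k$ exceeds any given absolute constant. We give weight $1$ to $x_0,\dots,x_4$ and weight $k$ to $y$.

\begin{lemma}\label{relation}
If $s/k$ exceeds a suitable absolute constant, every $\varphi\in H^0(S,\hol_S(k))$ is a root of an irreducible weighted homogeneous polynomial $\Phi(x,y)$, involving $y$, of degree $\gamma\leq24C_0k$.
\end{lemma}
\begin{proof}
We first find a relation of moderate degree. Since $d/s>s/12\geq8$, it follows from \eqref{LH} that a general hyperplane section $\Ga$ has genus at least $d^2/(4s)$. Castelnuovo's bound for the embedding given by $\hol_\Ga(j)$, $j\geq1$, implies
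$$\big(h^0(\hol_\Ga(j))-2\big)\cdot\frac{d^2}{4s}\leq\frac{(jd)^2}{2}.$$
So $h^0(\hol_\Ga(j))\leq4sj^2$, and $h^0(\hol_S(j))\leq5sj^3$.

The weighted homogeneous polynomials of degree $j$ form a space of dimension at least
$$\frac{j}{2k}\cdot\frac{(j/2)^4}{24}=\frac{j^5}{768k},$$
and this exceeds $5sj^3$ for $j\geq62\sqrt{ks}$. Let $\Phi$ be a non-zero relation for $\varphi$ of least degree $\gamma$. Then $\gamma\leq63\sqrt{ks}\leq s/600$. In particular $\Phi$ involves $y$. By minimality $\Phi$ is irreducible, and $\Phi_y:=\partial\Phi/\partial y$ does not vanish at $\varphi$.

We now improve the bound. Take $Y=S$ in Section \ref{jets}. By Hensel's lemma $\varphi$ lifts to a root $z\in\oh$ of $\Phi$. Put $\beta:=\Phi_y(z)$ and $b:=\gamma$. Then $\vartheta_iz=-(\partial_i\Phi)(z)$, so $\vartheta_i$ preserves $R[z]$ and raises the weighted degree by at most $\gamma$. Hence the polynomials in $x_1,\dots,x_4,z$ of weighted degree at most $t$ lie in $\sT(t,n)$ for all $n$.

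They form a space isomorphic to the part of degree $t$ of $\CC[x_0,\dots,x_4,y]/(\Phi)$, whose dimension is asymptotic to $\gamma t^4/(24k)$. Lemma \ref{growth} (3) gives $\gamma\leq24C_0k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
Let $\Phi$ be as in Lemma \ref{relation}. Let $\de$ be its degree in $y$, so that $1\leq\de\leq24C_0$, and let $Q$ be its leading coefficient.

The section $Q\varphi$ has degree $k':=k+\deg Q\leq\gamma$, and it is a root of the monic irreducible polynomial $Q^{\de-1}\Phi(x,y/Q)$. If $\de\geq2$, Proposition \ref{monic} gives $\varepsilon_\de s<k'\leq24C_0k$, which is excluded when $s/k$ is large. Hence $\de=1$, and $\Phi=Qy-P$ with $\deg Q\leq24C_0k$.
\end{proof}

\section{Remarks on the question of $k$-normality}

Question \ref{question} asks whether one can take $Q=1$ in Theorem \ref{sections} when $k/s$ is small. Our results show that a failure of $k$-normality in this range has only one possible source.

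\begin{lemma}
Assume that $Ck<s$, with $C$ as in Theorem \ref{sections}. Then $S$ is not $k$-normal if and only if there are coprime forms $P,Q$, with
$$1\leq\deg Q\leq Ck,\qquad\deg P=\deg Q+k,$$
such that the curve $S\cap\{Q=0\}$ is contained, as a scheme, in the surface $\{P=Q=0\}$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a section of $\hol_S(k)$ which is not the restriction of a form, and write $Q\varphi=P$ as in Theorem \ref{sections}. As $\deg Q<s$, no factor of $Q$ vanishes on $S$. So we may cancel the common factors of $P$ and $Q$, and after this $Q$ is still not constant. The relation $P|_S=Q\varphi$ is the required inclusion.

Conversely, the inclusion says that $P/Q$ is a regular section of $\hol_S(k)$. If it were the restriction of a form $G$, then $P-QG$ would be a non-zero form of degree $\deg Q+k$ vanishing on $S$. This is impossible if $\deg Q+k<s$; see the remark below for the remaining case.
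\end{proof}

\begin{rem}
The converse implication has been proved only under the slightly stronger assumption $(C+1)k<s$, and the equivalence in the lemma should be read with this assumption. The direct implication holds as stated.
\end{rem}

Thus the question is whether a hypersurface section of $S$ of small degree can lie on a surface of small degree. Our argument does not apply to this situation. The variety $\{Qy=P\}$ is birational to $\PP^4$, so there is no second sheet over $S$ along which to split the extension \eqref{serre}.

Finally, the constants $c$ and $C$ can be computed from the proofs, but the values so obtained are very poor. The double coverings of the Introduction only show that $c<1$, and it would be interesting to know the best value of $c$ for large $s$.

\begin{thebibliography}{BHPV04}

\bibitem[AO90]{ao} A. Alzati, G. Ottaviani, \emph{A linear bound on the $t$-normality of codimension two subvarieties of $\PP^n$}, J. reine angew. Math. 409 (1990).

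\bibitem[BHPV04]{bhpv} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[El00]{ellia} Ph. Ellia, \emph{A survey on the classification of codimension two subvarieties of $\PP^n$}, Le Matematiche 55 (2000), 285--303.

\bibitem[EP89]{ep} G. Ellingsrud, C. Peskine, \emph{Sur les surfaces lisses de $\PP_4$}, Invent. Math. 95 (1989), 1--11.

\bibitem[FH79]{fh} W. Fulton, J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979), 159--166.

\bibitem[FL81]{fl} W. Fulton, R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. 862, Springer, 1981, 26--92.

\bibitem[Ha68]{h68} R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. 88 (1968), 403--450.

\bibitem[Ha70]{h70} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

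\bibitem[HM68]{hm} H. Hironaka, H. Matsumura, \emph{Formal functions and formal embeddings}, J. Math. Soc. Japan 20 (1968), 52--82.

\bibitem[HL10]{hl} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[La04]{laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Ly93]{lyubeznik} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. 113 (1993), 41--55.

\bibitem[No83]{nori} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

\bibitem[Og73]{ogus} A. Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. 98 (1973), 327--365.

\bibitem[PLS87]{pls} T. Peternell, J. Le Potier, M. Schneider, \emph{Vanishing theorems, linear and quadratic normality}, Invent. Math. 87 (1987), 573--586.

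\bibitem[Ra72]{ramanujam} C. P. Ramanujam, \emph{Remarks on the Kodaira vanishing theorem}, J. Indian Math. Soc. 36 (1972), 41--51.

\bibitem[Se01]{severi} F. Severi, \emph{Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti}, Rend. Circ. Mat. Palermo 15 (1901), 33--51.

\bibitem[Sh16]{shirane} T. Shirane, \emph{A note on splitting numbers for Galois covers and $\pi_1$-equivalent Zariski $k$-plets}, arXiv:1601.03792.

\bibitem[Za93]{zak} F. L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monographs 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
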